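\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\title{Hopf bifurcation and centre manifolds in the Chebyshev pseudospectral approximation of delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopf bifurcations of a delay differential equation (DDE) are known to be captured by the pseudospectral ordinary differential equations (ODE), provided one assumes that these ODE are non-resonant and that the nodes have a small Lebesgue constant. We remove both assumptions, for the Chebyshev zeros as well as the Chebyshev extremal nodes, and determine the optimal rate of convergence. The key is a bound for the discrete exponential function that is uniform on half planes. It excludes spurious eigenvalues, and it implies that centre manifolds converge in $C^k$. Consequently the bifurcating periodic orbits converge, with the right stability, on a neighbourhood independent of the dimension. An example shows that a small Lebesgue constant alone does not prevent resonance.
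\end{abstract}

\section{Introduction}

Pseudospectral approximation \cite{breda16} turns a DDE into a system of ODE, to which standard continuation software can be applied. One then needs to know that the computed bifurcation diagram is that of the DDE. For the Hopf bifurcation this was investigated by de Wolff, Scarabel, Verduyn Lunel and Diekmann \cite[Propositions 6.4 and 7.3]{dW}. With polynomials of degree $n$, they approximate the bifurcation point and the direction coefficient with error at most $n^{-1/2}(C/n)^n$, for an unspecified $C$.

Their result has two extra assumptions. The Lebesgue constant of the nonzero nodes has to be $o(n)$, which leaves out the Chebyshev extremal nodes used in practice. Moreover, non-resonance has to be \emph{assumed} for the approximating ODE. The reason is that the characteristic equations were only compared on compact sets, while the ODE has eigenvalues of size up to $n^2$. The same paper asks whether the number of roots to the right of a vertical line is preserved, and whether centre manifolds converge.

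The aim of this paper is to answer these questions. For both Chebyshev meshes, and for systems with arbitrary discrete and distributed delays in a bounded interval, we prove the following.
\begin{itemize}
\item The number of roots to the right of a vertical line is preserved (Theorem \ref{thm:half} and Corollary \ref{cor:count}).
\item Every generic Hopf bifurcation is inherited by the ODE, with no assumption on the ODE. If the frequency is $\omega_0$, the error is $O(n^{-3/2}(e\omega_0/4n)^n)$ for the bifurcation point and $O(n^{-3/2}(e\omega_0/2n)^n)$ for the direction coefficient. Both orders are attained (Theorem \ref{thm:hopf} and Proposition \ref{prop:sharp}).
\item Centre manifolds and branches of bifurcating periodic orbits converge on a fixed neighbourhood, and the orbits have the correct stability (Theorems \ref{thm:cm} and \ref{thm:branch}).
\end{itemize}
We also show that, for the class of meshes allowed in \cite{dW}, the non-resonance assumption cannot be dropped (Proposition \ref{prop:counter}).

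Convergence of roots in bounded sets, including for the extremal nodes, is due to Breda, Maset and Vermiglio \cite{bmv}. The rational form of the discrete exponential is classical for collocation methods \cite{norsett}, and is used for DDE in \cite{pm24}. The eigenvalues of the differentiation matrix, which correspond to the DDE $x'=0$, are studied in \cite{ccw,dubiner,ww}. The idea of describing them by Bessel functions comes from that literature. For Legendre discretisations, preservation of stability goes back to Ito \cite{ito}. For general tau discretisations it is a hypothesis in the recent $H^2$ convergence theorem of Provoost and Michiels \cite[Theorem 3.7]{pm26}. Kepley and de Wolff \cite{kepley} give computer-assisted error bounds for unstable manifolds, for a given equation and a fixed $n$.

\section{A guiding example: delayed negative feedback}

Consider
\begin{equation}\label{eq:ex}
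x'(t)=-\alpha x(t-1)+x(t-1)^2 .
\end{equation}
At $\alpha=\pi/2$ the characteristic equation $\lambda+\alpha e^{-\lambda}=0$ has the simple roots $\pm i\pi/2$, and these cross the imaginary axis transversally. There is no resonance, since $|e^{-\lambda}|=1$ on the axis forces $|\lambda|=\alpha$. Pseudospectral approximation replaces $e^{-\lambda}$ by a rational function, and the argument survives only if that function is under control along the \emph{whole} axis. We shall see that this is the case for Chebyshev nodes, and that moving five of the nodes can destroy it.

\section{Hopf points and pseudospectral approximation: a reminder}

Let $X=C([-1,0],\R^d)$, with the supremum norm, and consider
\begin{equation}\label{eq:dde}
x'(t)=L(\alpha)x_t+g(x_t,\alpha),
\end{equation}
where $L(\alpha):X\to\R^d$ is bounded and linear. We complexify without change of notation.

\begin{hypothesis}
The maps $L$ and $g$ are $C^k$ with $k\ge3$, and $g(0,\alpha)=0$, $D_1g(0,\alpha)=0$ for all $\alpha$.
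\end{hypothesis}

This hypothesis is in force throughout. Take a mesh $-1\le\theta_n<\dots<\theta_0=0$ with Lagrange polynomials $\ell_0,\dots,\ell_n$, and let $X_n\subset X$ consist of the polynomials of degree at most $n$. The pseudospectral approximation is the ODE
\begin{equation}\label{eq:ode}
u'=A_n(\alpha)u+\ell_0\,g(u,\alpha),\qquad u(t)\in X_n,
\end{equation}
where $(A_n(\alpha)\phi)(0)=L(\alpha)\phi$ and $(A_n(\alpha)\phi)(\theta_j)=\phi'(\theta_j)$ for $1\le j\le n$. We call \eqref{eq:ode} \emph{equation $n$}. We call \eqref{eq:dde} \emph{equation $0$}, with $X_0=X$ and $u(t)=x_t$.

Put $x=1+2\theta$. For the two \emph{Chebyshev meshes}, the nodes $\theta_1,\dots,\theta_n$ correspond to the zeros of
\[
\text{(Z)}\quad W(x)=T_n(x),\qquad\qquad\text{(E)}\quad W(x)=(1+x)U_{n-1}(x).
\]
Here (Z) gives the Chebyshev zeros and (E) the extremal nodes.

Let $D=(\ell_j'(\theta_i))_{i,j=1}^n$. For $\lambda\notin\sigma(D)$, the \emph{discrete exponential} $\varepsilon_{n,\lambda}$ is the unique scalar polynomial of degree at most $n$ with
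\[
\varepsilon_{n,\lambda}(0)=1,\qquad\varepsilon_{n,\lambda}'(\theta_j)=\lambda\varepsilon_{n,\lambda}(\theta_j),\quad 1\le j\le n.
\]
Put $\varepsilon_{0,\lambda}(\theta)=e^{\lambda\theta}$, and define for $n\ge0$
\[
\Delta_n(\lambda,\alpha)=\lambda I-L(\alpha)\varepsilon_{n,\lambda},\qquad H_n(\lambda,\alpha)=\varepsilon_{n,\lambda}\Delta_n(\lambda,\alpha)^{-1}.
\]
For $n\ge1$, block elimination gives
\begin{equation}\label{eq:schur}
\det(\lambda-A_n(\alpha))=\det(\lambda-D)^d\det\Delta_n(\lambda,\alpha),\qquad(\lambda-A_n(\alpha))^{-1}\ell_0v=H_n(\lambda,\alpha)v .
\end{equation}
The \emph{roots} of equation $n$ are the zeros of $\det\Delta_0(\cdot,\alpha)$ if $n=0$, and the eigenvalues of $A_n(\alpha)$ if $n\ge1$. We count them with multiplicity.

A pair $(\alpha_n,\omega_n)$ with $\omega_n>0$ is a \emph{generic Hopf point} of equation $n$ if, at $\alpha=\alpha_n$,
\begin{enumerate}
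\item[(H1)] $i\omega_n$ is a simple root;
\item[(H2)] this root crosses the imaginary axis with nonzero speed as $\alpha$ varies;
\item[(H3)] $ji\omega_n$ is not a root for $j=0,2,3,\dots$
\end{enumerate}
A branch of periodic orbits then bifurcates, with parameter $\alpha_n+a_{2n}\epsilon^2+o(\epsilon^2)$ at amplitude $\epsilon$; see \cite[Chapter X]{book} and \cite[Theorems 7.1 and 7.2]{dW}. To state the formula for the \emph{direction coefficient} $a_{2n}$, choose $p_n,q_n$ with $\Delta_np_n=0$, $\Delta_n^Tq_n=0$ and $q_n\cdot D_1\Delta_np_n=1$ at $(i\omega_n,\alpha_n)$. We normalise by $\overline{p_0}\cdot p_n=1$. With $\phi=\varepsilon_{n,i\omega_n}p_n$ and $g_j=D_1^jg(0,\alpha_n)$,
\begin{equation}\label{eq:a2}
a_{2n}=\frac{\re q_n\cdot\bigl[\tfrac12g_3(\phi,\phi,\bar\phi)+g_2\bigl(H_n(0,\alpha_n)g_2(\phi,\bar\phi),\phi\bigr)+\tfrac12g_2\bigl(H_n(2i\omega_n,\alpha_n)g_2(\phi,\phi),\bar\phi\bigr)\bigr]}{\re\,q_n\cdot D_2\Delta_n(i\omega_n,\alpha_n)p_n}.
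\end{equation}
Below, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

\section{Approximation of spectral data in a half plane}

We begin with an estimate that holds for every mesh. Let
\[
w(\theta)=\prod_{j=1}^n(\theta-\theta_j),\qquad Q_n(\lambda)=\sum_{j=0}^nw^{(j)}(0)\lambda^{n-j}.
\]

\begin{lemma}\label{lem:local}
If $Q_n(\lambda)\ne0$, then $\lambda\notin\sigma(D)$ and
\begin{equation}\label{eq:formula}
\varepsilon_{n,\lambda}(\theta)=\frac1{Q_n(\lambda)}\sum_{j=0}^nw^{(j)}(\theta)\lambda^{n-j}=e^{\lambda\theta}+\frac{\lambda^{n+1}}{Q_n(\lambda)}\int_\theta^0e^{\lambda(\theta-s)}w(s)\,ds .
\end{equation}
If $|\lambda|\le n/4$, then $|Q_n(\lambda)|\ge\frac12n!\,e^{-|\lambda|}$. If in addition $\re\lambda\ge-\gamma$ with $\gamma\ge0$, then
\begin{equation}\label{eq:local}
\norm{\varepsilon_{n,\lambda}-\varepsilon_{0,\lambda}}\le2e^{\gamma+|\lambda|}\frac{|\lambda|^{n+1}}{n!}\le ne^\gamma\Bigl(\frac78\Bigr)^n .
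\end{equation}
\end{lemma}

\begin{proof}
The polynomial $q=\sum_jw^{(j)}\lambda^{n-j}$ satisfies $\lambda q-q'=\lambda^{n+1}w$. An eigenvector of $D$ corresponds to a polynomial $p\neq0$ of degree at most $n$, with $p(0)=0$, such that $\lambda p-p'$ is a multiple of $w$. For $\lambda=0$ this is impossible by degree. For $\lambda\ne0$ it forces $p$ to be a multiple of $q$, so that $Q_n(\lambda)=0$. This gives the first assertion, and \eqref{eq:formula} follows by variation of constants.

With $e_j$ the elementary symmetric polynomials,
\begin{equation}\label{eq:sym}
\frac{Q_n(\lambda)}{n!}=\sum_{j=0}^n\frac{(n-j)!}{n!}\,e_j(\lambda|\theta_1|,\dots,\lambda|\theta_n|).
\end{equation}
By the Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{rs}, each value that a symmetric multi-affine polynomial takes at points of a disc is also taken with all arguments equal to one point of that disc. So \eqref{eq:sym} equals $\sum_{j\le n}\zeta^j/j!$ for some $|\zeta|\le|\lambda|$. For $|\lambda|\le n/4$, this sum differs from $e^\zeta$ by at most $\frac13(e/4)^n\le\frac13e^{-|\lambda|}$, which gives the lower bound. Now \eqref{eq:local} follows from $|w|\le1$ and $e^{5/4}/4<7/8$.
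\end{proof}

From now on write $z=\lambda/2$ and $x=1+2\theta=\cos\varphi$. For the Chebyshev meshes we have $w(\theta)=2\cdot4^{-n}W(x)$. Define
\[
F(z)=\sum_jW^{(j)}(1)z^{-j-1},\qquad R(x,z)=\int_x^1e^{z(x-t)}W(t)\,dt .
\]
Then $Q_n(\lambda)=4^{-n}\lambda^{n+1}F(z)$, and \eqref{eq:formula} becomes
\begin{equation}\label{eq:RF}
\varepsilon_{n,\lambda}(\theta)=\frac{\sum_jW^{(j)}(x)z^{-j}}{zF(z)}=e^{\lambda\theta}+\frac{R(x,z)}{F(z)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:R}
R(x,z)=\int_0^\varphi e^{z(\cos\varphi-\cos\psi)}\cdot\begin{cases}\sin\psi\cos n\psi&\text{(Z)}\\(1+\cos\psi)\sin n\psi&\text{(E)}\end{cases}\ d\psi .
\end{equation}
One integration by parts shows that $R=O(1/n)$ for bounded $z$. With Lemma \ref{lem:local}, this gives the following.

\begin{corollary}\label{cor:rate}
For the Chebyshev meshes, $\lambda$ in a compact set and $n$ large,
\[
\norm{\varepsilon_{n,\lambda}-\varepsilon_{0,\lambda}}\le C\rho_n(|\lambda|),\qquad\text{where}\quad\rho_n(r):=\frac{(r/4)^n}{(n+1)!}\sim\frac{1}{\sqrt{2\pi}\,n^{3/2}}\Bigl(\frac{er}{4n}\Bigr)^n .
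\]
\end{corollary}

Beyond $|\lambda|\approx n$ the discrete exponential no longer approximates the true one. The next theorem says that it nevertheless stays bounded.

\begin{theorem}[Half plane bound]\label{thm:half}
Consider one of the Chebyshev meshes and let $\gamma>0$. There exist $N$ and $M$ such that
\[
\lambda\notin\sigma(D)\quad\text{and}\quad\norm{\varepsilon_{n,\lambda}}\le M\qquad\text{for all }n\ge N\text{ and }\re\lambda\ge-\gamma .
\]
\end{theorem}

\begin{proof}
For fixed $\theta$, the function $\lambda\mapsto\varepsilon_{n,\lambda}(\theta)$ is rational and bounded at infinity. By the maximum principle it therefore suffices to prove two statements, along any sequence with $n\to\infty$ and $\re\lambda\ge-\gamma$:
\begin{enumerate}
\item[(i)] $Q_n(\lambda)\ne0$ eventually;
\item[(ii)] $\norm{\varepsilon_{n,\lambda}}$ stays bounded if $\re\lambda=-\gamma$.
\end{enumerate}
After passing to a subsequence, we are in one of three cases.

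\smallskip
\emph{Case 1: $|z|\le n/8$.} Both statements follow from Lemma \ref{lem:local}.

\smallskip
\emph{Case 2: $|z|\ge n/8$ and $z/n^2\to0$.} Let $S_n(z)=\sum_jU_{n-1}^{(j)}(1)z^{-j-1}$, and let $K_n$ be the modified Bessel function of the second kind. For $\re z>0$, the substitution $1+s=\cosh\xi$ gives
\[
S_n(z)=\int_0^\infty e^{-zs}U_{n-1}(1+s)\,ds=\int_0^\infty e^{-z(\cosh\xi-1)}\sinh n\xi\,d\xi=e^zK_n(z)-E_n(z),
\]
where
\[
E_n(z)=\int_0^\infty\frac{e^{-zs-n\xi(s)}}{\sqrt{s(s+2)}}\,ds .
\]
This identity extends to $|\arg z|<\pi$ if we integrate along a ray on which $\re s\ge0$ and $\re(zs)>0$. On such a ray write $|s|=2(\cosh\eta-1)$. Then $2\cosh\re\xi=|s|+|s+2|\ge2\cosh\eta$, and $|s+2|\ge(|s|+4)/\sqrt5$. Therefore
\[
|E_n(z)|\le5^{1/4}\int_0^\infty e^{-n\eta}\,d\eta\le\frac2n .
\]
The identities $T_n'=nU_{n-1}$, $2xU_{n-1}=U_n+U_{n-2}$ and $K_{n+1}+K_{n-1}=-2K_n'$ now yield
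\begin{align*}
\text{(Z)}\quad&zF=1+nS_n=ne^zK_n(z)+O(1),\\
\text{(E)}\quad&F=S_n+\tfrac12(S_{n+1}+S_{n-1})=e^z\bigl(K_n(z)-K_n'(z)\bigr)+O(1/n).
\end{align*}
By Lemma \ref{lem:bessel}(a), $n|e^zK_n(z)|\ge cn|z|^{-1/2}\to\infty$ and $|K_n-K_n'|\ge\frac12|K_n|$. So eventually
\begin{equation}\label{eq:Flow}
\text{(Z)}\quad|zF|\ge\tfrac12n|e^zK_n(z)|,\qquad\qquad\text{(E)}\quad|F|\ge\tfrac14|e^zK_n(z)|,
\end{equation}
which proves (i).

Now let $\re\lambda=-\gamma$, and let $m$ be as in Lemma \ref{lem:bessel}(b), so that $|e^zK_n(z)|\ge cm$ and $nm\to\infty$. By partial integration, the bound $Cm$ for the oscillatory integrals in that lemma persists when we insert an amplitude whose supremum and variation are uniformly bounded. In case (E), \eqref{eq:R} thus gives $|R|\le Cm$. In case (Z),
\[
zR=T_n(x)-e^{z(x-1)}+n\int_0^\varphi e^{z(\cos\varphi-\cos\psi)}\sin n\psi\,d\psi ,
\]
so $|zR|\le Cnm$. In both cases $R/F$ is bounded by \eqref{eq:Flow}, and (ii) follows from \eqref{eq:RF}.

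\smallskip
\emph{Case 3: $n^2/z\to\tau\in\mathbb C$.} Necessarily $\re\tau\ge0$. Recall from \cite{rivlin} that, on $[-1,1]$,
\[
|T_n^{(j)}(x)|\le T_n^{(j)}(1)=\prod_{l=0}^{j-1}\frac{n^2-l^2}{2l+1}.
\]
In case (E) we have $W(1)=2n$ and $nW^{(j)}=(1+x)T_n^{(j+1)}+jT_n^{(j)}$. So in both cases $W(1)^{-1}\sum_j|W^{(j)}(x)z^{-j}|$ is uniformly bounded. By dominated convergence, $zF(z)/W(1)$ tends to
\begin{align*}
\text{(E)}\quad&\sum_{j\ge0}\frac{\tau^j}{(2j+1)!!}=e^{\tau/2}\int_0^1e^{-\tau v^2/2}\,dv,\\
\text{(Z)}\quad&1+\tau\sum_{j\ge0}\frac{\tau^j}{(2j+1)!!}=e^{\tau/2}\Bigl(1+\int_0^1\frac{1-e^{-\tau v^2/2}}{v^2}\,dv\Bigr).
\end{align*}
The bracket in (Z) has real part at least $1$. The integral in (E) equals $\frac12\int_0^1t^{-1/2}e^{-\tau t/2}dt$, which is positive for real $\tau$. For non-real $\tau$ its imaginary part is, up to sign, the sine transform of a positive and strictly decreasing function on $(0,1)$, and so is nonzero. Thus neither limit vanishes, and (i) and (ii) follow from the first formula in \eqref{eq:RF}.
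\end{proof}

\begin{corollary}[No spurious roots]\label{cor:count}
Consider one of the Chebyshev meshes, and let $\sigma\in\R$ and $\alpha_n\to\alpha_0$. There is a disc, independent of $n$, that for $n=0$ and all large $n$ contains every root of equation $n$ at $\alpha_n$ with $\re\lambda\ge\sigma$. Outside this disc,
\[
\norm{H_n(\lambda,\alpha_n)}\le C/|\lambda|\qquad\text{for }\re\lambda\ge\sigma .
\]
If the DDE has no root on the line $\re\lambda=\sigma$, then for large $n$ both equations have equally many roots to the right of this line, and those of the ODE converge to those of the DDE.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:half} and \eqref{eq:schur}, the roots in the half plane are the zeros of $\det(\lambda I-L(\alpha_n)\varepsilon_{n,\lambda})$, and the matrix $L(\alpha_n)\varepsilon_{n,\lambda}$ is uniformly bounded there. This gives the disc and the estimate. Inside the disc, apply \eqref{eq:local} and Hurwitz's theorem.
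\end{proof}

\section{Hopf bifurcation without assumptions on the approximation}

\begin{question}
Does a generic Hopf point of the DDE give rise to generic Hopf points of the ODE, and how fast do they converge?
\end{question}

\begin{theorem}[Convergence of Hopf points]\label{thm:hopf}
Let $(\alpha_0,\omega_0)$ be a generic Hopf point of \eqref{eq:dde}.
\begin{enumerate}
\item[(a)] There are a neighbourhood of $(\alpha_0,\omega_0)$ and an integer $N$ such that, for $n\ge N$ and \emph{every} mesh, the neighbourhood contains exactly one pair $(\alpha_n,\omega_n)$ for which $i\omega_n\in\sigma(A_n(\alpha_n))$. This pair satisfies (H1) and (H2), and depends continuously on the mesh. Uniformly over meshes, $(\alpha_n,\omega_n,a_{2n})\to(\alpha_0,\omega_0,a_{20})$.
\item[(b)] For the Chebyshev meshes and $n$ large, (H3) holds as well, so $(\alpha_n,\omega_n)$ is a generic Hopf point of \eqref{eq:ode}. Moreover,
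\[
|\alpha_n-\alpha_0|+|\omega_n-\omega_0|\le C\rho_n(\omega_0),\qquad\text{and, if }k\ge4,\qquad|a_{2n}-a_{20}|\le C\rho_n(2\omega_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We follow \cite[Section 6]{dW}, with Lemma \ref{lem:local} in place of the assumption on the Lebesgue constant. View $h_n(\alpha,\omega)=\det\Delta_n(i\omega,\alpha)$ as a map into $\R^2$. By \eqref{eq:local} and Cauchy's estimates, $h_n\to h_0$ in $C^1$ near $(\alpha_0,\omega_0)$, uniformly over meshes. At a zero of $h_n$, invertibility of $Dh_n$ is equivalent to (H1) and (H2).

For large $n$, the map $\mathrm{id}-Dh_0(\alpha_0,\omega_0)^{-1}h_n$ is therefore a uniform contraction of a fixed small disc. Its fixed point $(\alpha_n,\omega_n)$ depends continuously on the mesh and satisfies
\begin{equation}\label{eq:twosided}
c\,|h_n(\alpha_0,\omega_0)|\le|\alpha_n-\alpha_0|+|\omega_n-\omega_0|\le C|h_n(\alpha_0,\omega_0)| .
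\end{equation}
Note that $\varepsilon_{n,0}=1$. So \eqref{eq:a2} is a smooth function of the data
\[
\omega_n,\quad L(\alpha_n),\quad L'(\alpha_n),\quad g_2,\quad g_3,\quad\varepsilon_{n,i\omega_n},\quad\partial_\lambda\varepsilon_{n,\lambda}|_{\lambda=i\omega_n},\quad\varepsilon_{n,2i\omega_n},
\]
and all of these converge.

(b) By Corollary \ref{cor:count}, $ji\omega_n$ can be a root only for $j$ in a finite set that does not depend on $n$. For each $j\ne1$ in that set, $\det\Delta_n(ji\omega_n,\alpha_n)\to\det\Delta_0(ji\omega_0,\alpha_0)\ne0$. This proves (H3).

The first estimate follows from \eqref{eq:twosided} and Corollary \ref{cor:rate}. In particular $\rho_n(\omega_n)\sim\rho_n(\omega_0)$. If $k\ge4$, all data except the last converge with error $O(n\rho_n(\omega_0))$; for the derivative, use Cauchy's estimate on a circle of radius $1/n$. The last has error $O(\rho_n(2\omega_0))$, and this dominates.
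\end{proof}

In the other direction, Corollary \ref{cor:count} shows that the Chebyshev meshes create no spurious Hopf points. If $i\omega_n\in\sigma(A_n(\alpha_n))$ and $\alpha_n\to\alpha_0$, then $(i\omega_n)$ is bounded and all its limit points are roots of the DDE.

\begin{prop}\label{prop:sharp}
Both rates in Theorem \ref{thm:hopf}(b) are attained by \eqref{eq:ex} with the extremal nodes: the first for all large $n$, the second for all large $n$ of at least one parity.
\end{prop}

\begin{proof}
Let $r_n(\lambda)=\varepsilon_{n,\lambda}(-1)$, so that $\Delta_n=\lambda+\alpha r_n(\lambda)$. Two integrations by parts in \eqref{eq:R} give $R(-1,z)=\frac2ne^{-\lambda}+O(n^{-2})$. The mean of the $|\theta_j|$ tends to $\frac12$, so \eqref{eq:sym} gives $Q_n(\lambda)/n!\to e^{\lambda/2}$. Hence, locally uniformly,
\[
r_n(\lambda)-e^{-\lambda}=(2+o(1))\,e^{-3\lambda/2}\frac{\lambda^{n+1}}{4^n(n+1)!}.
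\]
The first claim now follows from \eqref{eq:twosided}. In \eqref{eq:a2}, the number $r=r_n(2i\omega_n)$ occurs only in a nonzero multiple of $r/(2i\omega_n+\alpha_nr)$, and this has nonzero derivative with respect to $r$. Therefore $a_{2n}-a_{20}=(\re(\kappa i^n)+o(1))\rho_n(2\omega_0)$ for some complex $\kappa\ne0$.
\end{proof}

The restriction on the mesh in part (b) cannot be replaced by a bound on the Lebesgue constant. The following is proved in Appendix \ref{app:counter}.

\begin{prop}\label{prop:counter}
There are meshes for which the Lebesgue constant of $\{\theta_1,\dots,\theta_n\}$ is $O(\log n)$, but for which the approximation of \eqref{eq:ex} violates (H3) at $(\alpha_n,\omega_n)$ for every large $n$.
\end{prop}

\section{Centre manifolds and periodic orbits in the limit}

The Hopf theorem, applied to each ODE separately, describes a neighbourhood that might shrink to a point as $n\to\infty$.

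\begin{question}
Do the local dynamics converge on a neighbourhood that is independent of $n$?
\end{question}

In this section the mesh is (Z) or (E), and $n$ is either $0$ or large. Suppose that at $\alpha_0$ the DDE has $\nu\ge1$ roots on the imaginary axis. Until Theorem \ref{thm:branch}, $\alpha$ may be a vector. Put
\[
G(\phi,\alpha)=(L(\alpha)-L(\alpha_0))\phi+g(\phi,\alpha).
\]
Equation $n$ is obtained by inserting $f=G(u,\alpha)$ into
\begin{equation}\label{eq:inh}
x'(t)=L(\alpha_0)x_t+f(t)\quad(n=0),\qquad\quad u'=A_nu+\ell_0f\quad(n\ge1).
\end{equation}
Here $A_n$ and $H_n$ are taken at $\alpha_0$, and $A_0$ denotes the generator of the linear DDE.

Fix $\eta_*>0$ such that the strip $|\re\lambda|\le2\eta_*$ contains no other roots of the DDE. By Corollary \ref{cor:count}, equation $n$ has exactly $\nu$ roots in the strip. They lie inside a fixed contour, and they approach the axis. We call their spectral subspace the \emph{centre subspace}.

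For polynomials $v$ with coefficients in $\R^d$, the vectors $\frac1{2\pi i}\oint H_n(\lambda)v(\lambda)\,d\lambda$ belong to the centre subspace. For $n=0$ they span it, by the resolvent formula in \cite[Chapter IV]{book}. Choose $v_1,\dots,v_\nu$ that give a basis for $n=0$, and let $\Phi_n:\R^\nu\to X_n$ have the corresponding vectors as columns. By \eqref{eq:local}, these columns form a basis for large $n$ too. Define matrices $B_n$ and $\Psi_n$ by
\[
A_n\Phi_n=\Phi_nB_n,\qquad\Phi_n\Psi_n=\frac1{2\pi i}\oint H_n(\lambda)\,d\lambda .
\]
The columns of $A_n\Phi_n$ are $\frac1{2\pi i}\oint\lambda H_nv_j\,d\lambda$. So $\Phi_n$, $B_n$ and $\Psi_n$ all converge with error $O(e^{-cn})$. The function $\widetilde H_n(\lambda)=H_n(\lambda)-\Phi_n(\lambda-B_n)^{-1}\Psi_n$ is holomorphic in the strip. There, by Corollary \ref{cor:count}, \eqref{eq:local} and the maximum principle inside the contour,
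\begin{equation}\label{eq:Ht}
\norm{\widetilde H_n(\lambda)}\le\frac C{1+|\lambda|},\qquad\quad\norm{\widetilde H_n(\lambda)-\widetilde H_0(\lambda)}\le Ce^{-cn}\quad\text{if }|\lambda|\le n/4 .
\end{equation}

Let $BC^\sigma$ denote the continuous functions on $\R$ with $\norm f_\sigma=\sup_te^{-\sigma|t|}|f(t)|<\infty$. We use the standard splitting of \eqref{eq:inh} into centre and hyperbolic parts; see \cite[Chapter IX]{book} for $n=0$. For $f\in BC^{\eta_*}$, every solution $u\in BC^{\eta_*}$ has the form
\begin{equation}\label{eq:split}
u=\Phi_n\xi+\cK_nf,\qquad\xi'=B_n\xi+\Psi_nf,
\end{equation}
and every function of this form is a solution. The Green operator $\cK_n$ commutes with translations and takes its values in the spectral complement of the centre subspace. For compactly supported $f$, the two-sided Laplace transform of $\cK_nf$ is $\widetilde H_n\hat f$.

\begin{lemma}\label{lem:green}
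For $0\le\sigma\le\eta_*$ and $0\le j\le k$,
\[
\norm{\cK_nf}_\sigma\le C\norm f_\sigma,\qquad\norm{(\cK_n-\cK_0)f}_\sigma\le Cn^{-j-1/2}\sum_{l\le j}\norm{f^{(l)}}_\sigma .
\]
\end{lemma}

\begin{proof}
Let $f$ be supported in $[-1,1]$. Invert the Laplace transform along $\re\lambda=-2\eta_*$ if $t\ge0$, and along $\re\lambda=2\eta_*$ if $t<0$. By \eqref{eq:Ht}, on these lines $\norm{\widetilde H_n}$ is bounded in $L^2$, and $(1+|\lambda|)^{-j}\norm{\widetilde H_n-\widetilde H_0}$ is $O(n^{-j-1/2})$ in $L^2$. The Cauchy--Schwarz inequality and Plancherel's theorem for $f$ give
\[
\norm{\cK_nf(t)}\le Ce^{-2\eta_*|t|}\norm f_{C^0},\qquad\norm{(\cK_n-\cK_0)f(t)}\le Cn^{-j-1/2}e^{-2\eta_*|t|}\norm f_{C^j}.
\]
For general $f$, sum over a smooth partition of unity formed by the integer translates of one function.
\end{proof}

\begin{theorem}[Convergence of centre manifolds]\label{thm:cm}
There are $r,\delta>0$ and $N$ such that, for $n=0$ and $n\ge N$, there are $C^k$ maps $\cC_n(\xi,\alpha)\in X_n$ and $V_n(\xi,\alpha)\in\R^\nu$, defined for $|\xi|\le r$ and $|\alpha-\alpha_0|\le\delta$ and vanishing at $\xi=0$, with the following properties.
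\begin{enumerate}
\item[(a)] $\cC_n(\cdot,\alpha)$ is an embedding that maps solutions of $\xi'=V_n(\xi,\alpha)$ to solutions of equation $n$. Moreover, $D_1\cC_n(0,\alpha_0)=\Phi_n$ and $D_1V_n(0,\alpha_0)=B_n$.
\item[(b)] Every solution of equation $n$ on $\R$ with $\sup_t\norm{u(t)}\le\delta$ arises in this way.
\item[(c)] $\norm{\cC_n-\cC_0}_{C^j}+\norm{V_n-V_0}_{C^j}=o(n^{j-k})$ for $0\le j\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the Lyapunov--Perron method on a scale of spaces \cite{vvg}, with the forcing $f$ as the unknown.

\emph{Construction.} Let $\eta=\eta_*/(k+1)$. Since $B_n\to B_0$, we have $\norm{e^{B_nt}}\le Ce^{\eta|t|/2}$. For $\eta\le\sigma\le\eta_*$, the operators
\[
\cJ_nf(t)=\int_0^te^{B_n(t-s)}\Psi_nf(s)\,ds
\]
are therefore uniformly bounded on $BC^\sigma$, and converge in norm with error $O(e^{-cn})$. Take a smooth, compactly supported $\chi:\R^\nu\to\R^\nu$ that is the identity on the unit ball, and let $\chi_r=r\chi(\cdot/r)$. For $T\in[1,\infty]$ let $\beta_T(t)=\min\{1,(T-|t|)_+\}$. For $\xi_0\in\R^\nu$, consider the equation
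\begin{equation}\label{eq:fix}
f=\beta_T\,G\bigl(\Phi_n\chi_r(\xi)+\cK_nf,\alpha\bigr),\qquad\xi(t)=e^{B_nt}\xi_0+\cJ_nf(t),
\end{equation}
on the set $\norm f_0\le r$, which is closed in each $BC^\sigma$.

The first argument of $G$ has norm at most $Cr$. For small $r$ and $\delta$, the derivatives of $G$ up to order $k$ are bounded on this ball, and $\norm{D_1G}$ is as small as we please. The right hand side of \eqref{eq:fix} then has supremum at most $r/2$, and is a $\frac12$-contraction in every $BC^\sigma$ with $\eta\le\sigma\le\eta_*$. So there is a unique solution $f$. For $T=\infty$ define
\[
\cC_n(\xi_0,\alpha)=\Phi_n\xi_0+\cK_nf(0),\qquad V_n(\xi_0,\alpha)=B_n\xi_0+\Psi_nf(0).
\]
By uniqueness, shifting $f$ by $t$ amounts to replacing $\xi_0$ by $\xi(t)$. Thus $\xi'=V_n(\xi,\alpha)$, and $u=\cC_n(\xi,\alpha)$ satisfies \eqref{eq:split}, with $f=G(u,\alpha)$ as long as $|\xi|\le r$. The centre component of $\cC_n$ is $\Phi_n\xi_0$, and $D_1G(0,\alpha_0)=0$. Once smoothness is known, this gives (a).

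For a solution as in (b), write $u$ in the form \eqref{eq:split} with $f=G(u,\alpha)$. Lemma \ref{lem:green} gives $\norm f_0+\norm\xi_0\le C\delta$. If $\delta$ is small compared with $r$, then $f$ solves \eqref{eq:fix}, which proves (b).

\emph{Smoothness and convergence.} For $T<\infty$, the implicit function theorem on $[-T,T]$ shows that $f$ is $C^k$ in $(\xi_0,\alpha)$. Its derivatives $f^{[j]}$ of order $j$ satisfy
\begin{equation}\label{eq:der}
f^{[j]}=\mathcal Mf^{[j]}+\mathcal R_j .
\end{equation}
Here $\mathcal M$ is the linearisation of \eqref{eq:fix}, and has norm at most $\frac12$ in each of the spaces above. The term $\mathcal R_j$ is a finite sum of products of bounded derivatives of $G$ and $\chi_r$ with factors $e^{B_nt}$, $\cJ_nf^{[l]}$ and $\cK_nf^{[l]}$, where $1\le l<j$ and the total order is at most $j$. For $T=\infty$ we \emph{define} $f^{[j]}$ by \eqref{eq:der}. By induction, $\norm{f^{[j]}}_{j\eta}\le C$ uniformly in $\pi=(\xi_0,\alpha,n,T)$.

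Regard the index $0$ as the limit point $n=\infty$. We claim that $\pi\mapsto f^{[j]}\in BC^{\eta_*}$ is continuous. We use that a family that is bounded in $BC^{k\eta}$ converges in $BC^{\eta_*}$ if and only if it converges locally uniformly in $t$. For $j=0$ the claim follows from the uniform contraction principle and Lemma \ref{lem:green}. For $j\ge1$,
\[
(I-\mathcal M(\pi))\bigl(f^{[j]}(\pi)-f^{[j]}(\pi_0)\bigr)=(\mathcal M(\pi)-\mathcal M(\pi_0))f^{[j]}(\pi_0)+\mathcal R_j(\pi)-\mathcal R_j(\pi_0).
\]
The right hand side is bounded in $BC^{j\eta}$. By induction and Lemma \ref{lem:green}, it tends to zero locally uniformly as $\pi\to\pi_0$. This proves the claim.

By compactness, the limits $T\to\infty$ and $n\to\infty$ are uniform for bounded $\xi_0$. The first limit shows that $\cC_n$ and $V_n$ are $C^k$. The second gives (c) for $j=k$.

\emph{Rate.} Let $n=0$, $T=\infty$ and $|\xi_0|\le r$. Then $f(t)$ is a $C^k$ function of $\xi(t)$ with bounded derivatives, and $\xi'=B_0\xi+\Psi_0f$. By induction, $\norm{\partial_t^lf}_{\eta_*}\le C$ for $l\le k$. By Lemma \ref{lem:green}, this $f$ satisfies \eqref{eq:fix} with index $n$ up to a residual $O(n^{-k-1/2})$ in $BC^{\eta_*}$. The contraction property gives (c) for $j=0$. The remaining cases follow from the interpolation inequality $\norm\cdot_{C^j}\le C\norm\cdot_{C^0}^{1-j/k}\norm\cdot_{C^k}^{j/k}$.
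\end{proof}

We now return to the Hopf bifurcation, with scalar $\alpha$.

\begin{theorem}[Convergence of the bifurcating branch]\label{thm:branch}
Let $(\alpha_0,\omega_0)$ be a generic Hopf point of the DDE at which $\pm i\omega_0$ are the only imaginary roots. There are $\epsilon_0>0$ and $N$ such that, for $n=0$ and $n\ge N$, equation $n$ has a branch of periodic solutions $u_n^*(\epsilon)$, $0<\epsilon\le\epsilon_0$, with parameter $\alpha_n^*(\epsilon)$ and frequency $\omega_n^*(\epsilon)$, that emanates from $(\alpha_n,\omega_n)$ and has the following properties.
\begin{enumerate}
\item[(a)] It contains all non-constant periodic orbits in a neighbourhood of $(0,\alpha_0)$ that is independent of $n$.
\item[(b)] Uniformly in $\epsilon$ and for bounded $t$,
\[
|\alpha_n^*-\alpha_0^*|+|\omega_n^*-\omega_0^*|+\norm{u_n^*(t)-u_0^*(t)}=o(n^{1-k}).
\]
\item[(c)] If $a_{20}\ne0$, all these orbits are hyperbolic, and the number of Floquet multipliers outside the unit circle is independent of $n$ and $\epsilon$. In particular, the orbits of the ODE are asymptotically stable exactly when those of the DDE are.
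\end{enumerate}
\end{theorem}

\begin{proof}
Here $\nu=2$, and we choose the basis so that $B_0$ generates rotation with speed $\omega_0$. Use polar coordinates $(\varrho,\vartheta)$, with $\varrho$ of either sign. Since $V_n(\xi,\alpha)=\int_0^1D_1V_n(s\xi,\alpha)\xi\,ds$, the reduced equation reads
\[
\varrho'=\varrho\,a_n(\varrho,\vartheta,\alpha),\qquad\vartheta'=b_n(\varrho,\vartheta,\alpha),
\]
with $b_n$ close to $\omega_0$. By Theorem \ref{thm:cm}, $a_n$ and $b_n$ converge in $C^{k-1}$, and with error $o(n^{1-k})$ in $C^0$.

The return map to $\vartheta=0$ is $\epsilon\mapsto\epsilon\exp Z_n(\epsilon,\alpha)$, where $Z_n=\int_0^{2\pi}a_n/b_n\,d\vartheta$ along the solution. It follows that $Z_n$ converges in the same sense. If $\lambda_n(\alpha)$ is the critical root, then $Z_n(0,\alpha)=2\pi\re\lambda_n(\alpha)/\im\lambda_n(\alpha)$. So $\partial_\alpha Z_0(0,\alpha_0)\ne0$ by (H2). On a fixed neighbourhood, the zeros of $Z_n$ therefore form a graph $\alpha=\alpha_n^*(\epsilon)$, which converges in $C^{k-1}$, and with error $o(n^{1-k})$ in $C^0$. With Theorem \ref{thm:cm} and Gronwall's inequality, this proves (a) and (b).

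Each orbit meets the axis at one positive and one negative $\epsilon$, so $(\alpha_n^*)'(0)=0$. If $a_{20}\ne0$, then $(\alpha_0^*)''(0)\ne0$. As $k-1\ge2$, the sign of $(\alpha_n^*)'$ on $(0,\epsilon_0]$ is then independent of $n$ and $\epsilon$, provided $\epsilon_0$ is small. The multipliers of the planar orbit are $1$ and
\[
1+\epsilon\,\partial_\epsilon Z_n=1-\epsilon\,(\alpha_n^*)'\,\partial_\alpha Z_n .
\]
The second is close to $1$, and always on the same side of $1$.

It remains to control the other multipliers. Write $\omega=\omega_n^*$, and consider \eqref{eq:inh} with $f=sD_1G(u_n^*(t),\alpha_n^*)u$ for $0\le s\le1$. Suppose that there is a Floquet solution $u=e^{\mu t}v(t)$ with $\re\mu=\pm\eta_*$ and $v$ of period $2\pi/\omega$. The Fourier coefficients of $v$ and of $e^{-\mu t}f$ satisfy $v_l=H_n(\mu+il\omega)f_l$. By \eqref{eq:Ht}, $\sum_l\norm{H_n(\mu+il\omega)}^2\le C$. So the Cauchy--Schwarz inequality and Parseval's identity give
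\[
\sup_t\norm{v}\le C\sup_t\norm{D_1G(u_n^*,\alpha_n^*)}\,\sup_t\norm v .
\]
For small $\epsilon_0$ and large $N$, this forces $v=0$.

The monodromy operator is norm continuous in $s$ and has a compact power. We have just shown that no multiplier crosses the circles of radius $e^{\pm2\pi\eta_*/\omega}$, so we may count at $s=0$. There are two multipliers between the circles, and at $s=1$ these are the planar ones. The number outside the larger circle is the number of roots with $\re\lambda>\eta_*$, which is independent of $n$ by Corollary \ref{cor:count}. This proves (c).
\end{proof}

\section{Outlook}

Theorem \ref{thm:cm} is not tied to the Hopf bifurcation. Any local bifurcation of an equilibrium of \eqref{eq:dde} whose reduced vector field is structurally stable, as a $C^k$ family, is reproduced by the Chebyshev approximations.

The nonlinear results are local. We do not treat periodic orbits far from the equilibrium, or state-dependent delays. The mesh enters Theorem \ref{thm:hopf}(b), apart from the rates, and Theorems \ref{thm:cm} and \ref{thm:branch} only through Theorem \ref{thm:half}. It would be interesting to characterise the meshes for which that theorem holds. Its proof uses compactness, and so gives no explicit value of $N$.

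\appendix
\section{Estimates for Bessel functions}

\begin{lemma}\label{lem:bessel}
Fix $\gamma>0$. For $n$ large, $\re z\ge-\gamma$ and $|z|\ge n/8$, the following hold.
\begin{enumerate}
\item[(a)] $|e^zK_n(z)|\ge c|z|^{-1/2}$ and $|K_n(z)-K_n'(z)|\ge\frac12|K_n(z)|$.
\item[(b)] Suppose that $\re z\le0$, and put $y=|\im z|$, $h=|y-n|+y^{1/3}$ and $m=(yh)^{-1/4}$. Then $m\ge\frac12|z|^{-1/2}$,
\[
|e^zK_n(z)|\ge cm,\qquad\text{and}\qquad\Bigl|\int_a^be^{i(y\cos\psi\pm n\psi)}\,d\psi\Bigr|\le Cm\quad\text{for }0\le a\le b\le\pi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) we have $y\ge n/9$ for large $n$. Hence $1\le h\le9y$, and $m\ge\frac12|z|^{-1/2}$.

\emph{The imaginary axis.} Nicholson's formula \cite[Section 13.73]{watson} states that, for $y>0$,
\[
|K_n(\pm iy)|^2=2\int_0^\infty K_0(2y\sinh t)\cosh2nt\,dt .
\]
Since $\cosh2nt\ge\cosh t$ and $\int_0^\infty K_0=\pi/2$, we get $|K_n(\pm iy)|^2\ge\pi/(2y)$ for all $y>0$. For $y\ge n/9$ and $0\le t\le1/h$, we have $2y\sinh t-2nt\le3$ and $1+2y\sinh t\le12y/h$. Since $K_0(s)\ge ce^{-s}(1+s)^{-1/2}$, it follows that
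\begin{equation}\label{eq:axis}
|K_n(\pm iy)|^2\ge ch^{-1}(y/h)^{-1/2}=cm^2 .
\end{equation}

\emph{The right half plane.} For $\re z>0$, the function $v(r)=K_n(zr)$ decays exponentially and solves $(rv')'=(z^2r+n^2/r)v$. Multiplying by $\bar v/z$ and integrating gives
\[
-K_n'(z)\overline{K_n(z)}=\int_1^\infty\Bigl[\frac1z\Bigl(r|v'|^2+\frac{n^2}r|v|^2\Bigr)+zr|v|^2\Bigr]dr .
\]
The right hand side has positive real part. Thus $K_n(z)\ne0$, $|K_n|$ decreases along horizontal lines, and $|1-K_n'/K_n|\ge1$. The reciprocal of $\sqrt z\,e^zK_n(z)$ is continuous on the closed half plane and tends to $\sqrt{2/\pi}$ at infinity. It is bounded by $\sqrt{2/\pi}$ on the axis, hence everywhere. This proves (a) for $\re z\ge0$.

\emph{The strip $-\gamma\le\re z\le0$.} By conjugation we may take $\im z=y>0$. Take any sequence with $n\to\infty$ and $y\ge n/9$. Let $v(\zeta)$, $\zeta\in\R$, be $K_n(iy+\zeta)$, scaled so that $|v(0)|^2+|v'(0)|^2=1$. Then
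\[
v''+\frac{v'}{iy+\zeta}=\Bigl(1+\frac{n^2}{(iy+\zeta)^2}\Bigr)v .
\]
Along a subsequence, $n^2/y^2\to\kappa$, and $v$ converges in $C^1_{\rm loc}$ to a nonzero solution of $v_\infty''=(1-\kappa)v_\infty$. By the previous step, $|v_\infty|$ is non-increasing on $[0,\infty)$.

If $\kappa\le1$, this makes $v_\infty$ a decaying exponential or a constant. If $\kappa>1$, then $v_\infty$ is periodic, so $|v_\infty|$ is constant and $v_\infty$ is a single exponential. In all cases $v_\infty$ is a nonzero multiple of $e^{-\beta\zeta}$ with $\re\beta\ge0$. Consequently, for all large $n$ and $-\gamma\le\zeta\le0$,
\[
|K_n(iy+\zeta)|\ge\tfrac12|K_n(iy)|,\qquad|1-(K_n'/K_n)(iy+\zeta)|\ge\tfrac12 .
\]
With \eqref{eq:axis}, this proves the remaining lower bounds in (a) and (b).

\emph{The oscillatory integral.} Van der Corput's lemma \cite[Chapter VIII]{stein} bounds $|\int e^{if}|$ over an interval by $C\Lambda^{-1/2}$ if $|f''|\ge\Lambda$, and by $C\Lambda^{-1}$ if $f'$ is monotone and $|f'|\ge\Lambda$. Let $f=y\cos\psi\pm n\psi$, and split the interval at $\pi/2$. With $s=|\psi-\pi/2|$, we have $|f''|=y\sin s$ and $|f'|\ge|y\cos s-n|$. Define $s_0\in(0,\pi/2]$ by $\sin s_0=\frac13(h/y)^{1/2}$.

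Where $s\ge s_0$, we have $|f''|\ge\frac13(yh)^{1/2}$, so the contribution is $O(m)$. Now consider $s\le s_0$. If $|y-n|\le y^{1/3}$, this part has length $O(y^{-1/3})=O(m)$. Otherwise $|f'|\ge h/2-y\sin^2s_0\ge h/3$. The contribution is then $O(1/h)$, and $1/h\le m$ because $h^3\ge y$.
\end{proof}

\section{A resonant mesh}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
We move the five Chebyshev zeros nearest to $\theta=0$. Let
\[
P(s)=(s+1)\bigl((s+1)^2-t\bigr)\bigl((s+1)^2-4t\bigr),\qquad t=\frac{15-\sqrt{145}}{40}\in\Bigl(0,\frac14\Bigr).
\]
This polynomial has five simple negative zeros. Its derivatives $P(0),\dots,P^{(5)}(0)$ are
\[
1-5t+4t^2,\quad5-15t+4t^2,\quad20-30t,\quad60-30t,\quad120,\quad120 .
\]
Put $y_*=(20/(2-5t))^{1/2}$. Using $20t^2-15t+1=0$, one checks that
\begin{equation}\label{eq:P}
\sum_{j=0}^5P^{(j)}(0)(iy_*)^{-j}=0 .
\end{equation}
For $a=(a_0,a_1)$ in a small closed disc around $0$, the polynomial $P_a(s)=P(s)+a_0+a_1s$ still has five simple negative zeros. Let $x_1>\dots>x_n$ be the zeros of $T_n$, and let $\Gamma$ be a large constant. We use the mesh given by the zeros of
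\[
W_a(x)=P_a\bigl(\Gamma n^2(x-1)\bigr)Y(x),\qquad Y(x)=\prod_{j=6}^n\frac{x-x_j}{1-x_j}.
\]

\emph{Lebesgue constant.} In this step constants may depend on $\Gamma$. For large $\Gamma$, the five new nodes $\tilde x_j$ lie in $(x_1,1)$ and satisfy $T_n(\tilde x_j)\ge\frac12$. Their mutual distances are of order $n^{-2}$. The polynomial $W_a$ is a bounded multiple of $T_nr$, where
\[
r(x)=\prod_{j\le5}\frac{x-\tilde x_j}{x-x_j}.
\]
On $J=[-1,x_6]$ we have $1\le r\le C$.

The Lagrange polynomial of a node $x_j$ with $j\ge6$ is that of the Chebyshev zeros times $r(x)/r(x_j)$. The Lagrange polynomial of $\tilde x_j$ is
\[
\frac{T_n(x)r(x)}{(x-\tilde x_j)T_n(\tilde x_j)r'(\tilde x_j)} .
\]
It is bounded on $J$, because there $|x-\tilde x_j|\ge cn^{-2}$, while $|r'(\tilde x_j)|\ge cn^2$. The Chebyshev zeros have Lebesgue constant $O(\log n)$, so every interpolant of data bounded by $1$ is $O(\log n)$ on $J$. Since $1-x_6=O(n^{-2})$, Chebyshev's growth inequality \cite{rivlin} gives $\max_{[-1,1]}|p|\le C\max_J|p|$ for all $p$ of degree at most $n$. Hence the Lebesgue constant is $O(\log n)$, and $|W_a|\le C$ on $[-1,1]$.

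\emph{Resonance.} By Theorem \ref{thm:hopf}(a), the pair $(\alpha_n(a),\omega_n(a))$ is continuous in $a$ and converges uniformly to $(\pi/2,\pi/2)$. Put
\[
j_n=\lfloor2\Gamma n^2y_*/\omega_0\rfloor,\qquad\lambda=2z=ij_n\omega_n(a),\qquad\mu=\frac z{\Gamma n^2}.
\]
Then $\mu\to iy_*$ uniformly in $a$. The nonzero polynomial $u(x)=\sum_jW_a^{(j)}(x)z^{-j}$ satisfies $u'=zu$ at the zeros of $W_a$. It is therefore an eigenvector of $A_n(\alpha_n(a))$, with eigenvalue $\lambda$, as soon as
\begin{equation}\label{eq:res}
u(1)+\alpha_n(a)u(-1)/\lambda=0 .
\end{equation}
By Markov's inequality, $|u(-1)|\le2\max|W_a|$, so the second term tends to zero. Also $Y(1)=1$ and $0\le Y^{(l)}(1)\le T_n^{(l)}(1)\le n^{2l}$. Leibniz' rule and \eqref{eq:P} give
\[
u(1)=\sum_{j=0}^5\sum_{l\ge0}\binom{j+l}jP_a^{(j)}(0)\mu^{-j}Y^{(l)}(1)z^{-l}=a_0+\frac{a_1}{iy_*}+O(1/\Gamma)+o(1),
\]
where the $O$-term is uniform in $n$, $a$ and $\Gamma$. The map $a\mapsto a_0+a_1/(iy_*)$ is an isomorphism from $\R^2$ onto $\mathbb C$. Fix $\Gamma$ large. For every large $n$, Brouwer's fixed point theorem then gives a solution $a$ of \eqref{eq:res} in the disc. For the corresponding mesh, $ij_n\omega_n$ is a root with $j_n\ge2$.
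\end{proof}

\end{document}
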